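\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\numpar}{\par\medskip\noindent\refstepcounter{subsubsection}\textbf{(\thesubsubsection)}\ }
\newenvironment{stmt}[1]{\par\medskip\noindent\refstepcounter{subsubsection}\textbf{(\thesubsubsection) #1.}\itshape}{\par\medskip}
\newtheorem*{mainthm}{Theorem}

\newcommand{\Aff}{\mathbb A}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Ical}{\mathcal I}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Xcal}{\mathcal X}
\newcommand{\Ycal}{\mathcal Y}
\newcommand{\bd}{\mathbf d}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gr}{Gr}
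\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}

\begin{document}
\title[Non-affine moduli spaces of complete intersections]{Non-affine moduli spaces of smooth complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benoist asked whether the coarse moduli space of smooth complete intersections of a given multidegree is affine, and proved that it is when the degrees are equal. We show that the answer is negative, in every dimension and characteristic, as soon as one degree properly divides another.

More precisely, we bound from below the number of affine open subsets needed to cover the moduli space and, in characteristic zero, its cohomological dimension. The bounds can be quadratic in the codimension, and they hold for the Hilbert scheme too.

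Finally, we prove that the moduli space of smooth complex intersections of a quadric and a cubic in $\PP^4$ is not Stein.
\end{abstract}
\maketitle

\section*{Introduction}
One of the first applications of geometric invariant theory is that smooth hypersurfaces of degree at least three have an \emph{affine} moduli space \cite[Proposition 4.2]{GIT}. The reason is that the singular hypersurfaces form an ample divisor.

It is natural to ask what happens in higher codimension. Fix degrees $\bd=(d_1,\dots,d_c)$, all at least $2$, and an integer $N>c\geq 2$. Let $H_N(\bd)$ be the Hilbert scheme of smooth complete intersections of multidegree $\bd$ in $\PP^N$. In \cite{Ben13} Benoist proved that $\PGL_{N+1}$ acts properly on $H_N(\bd)$, so that there is a coarse moduli space $M_N(\bd)$. In \cite[\S 1.2]{Ben14} he asked whether this algebraic space is a scheme, a quasi-projective scheme, or an affine scheme. He proved that it is affine when the degrees are equal, and quasi-projective for many multidegrees with $d_1<d_2=\dots=d_c$.

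For unequal degrees the argument for affineness breaks down, because the discriminant need not be ample on the natural parameter space. The geometry of that space in codimension two is studied in \cite{Ben12b}, where complete curves in the Hilbert scheme are found in degenerate situations, such as $d_1=1$.

There is one classical negative example. The space $M_3(2,3)$ parametrizes non-hyperelliptic curves of genus four; its complement in the Satake compactification has codimension two, so it contains complete curves. This argument is special to genus four, and we know of no other unequal multidegree for which the question had been decided.

In this paper we answer it whenever one of the degrees properly divides another. For each index $j$, choose a possibly empty set of proper divisors of $d_j$ which is totally ordered by divisibility, and count the indices $i$ such that $d_i$ belongs to this set. Let $q_j$ be the largest number obtained in this way, and put
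\[ q(\bd):=q_1+\dots+q_c. \]
Thus $q(\bd)>0$ exactly when some degree properly divides another. If the degrees are totally ordered by divisibility, $q(\bd)$ is the number of pairs $(i,j)$ with $d_i<d_j$.

\begin{mainthm}
Let $Z$ be either $H_N(\bd)$ or $M_N(\bd)$, over an algebraically closed field.
\begin{itemize}
\item Every cover of $Z$ by affine open subsets has at least $q(\bd)+1$ members.
\item In characteristic zero, there is a quasi-coherent sheaf $\Fcal$ on $Z$ such that $H^{q(\bd)}(Z,\Fcal)\neq 0$.
\item If some degree properly divides another, $Z$ is not affine. Over $\CC$ it is not Stein.
\end{itemize}
\end{mainthm}

For instance, in characteristic zero the moduli space of smooth intersections of $a$ quadrics and $b$ quartics has cohomological dimension at least $ab$, whatever the dimension of the varieties. The theorem applies equally to Fano varieties, to Calabi--Yau varieties and to varieties of general type.

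Divisibility is not the only obstruction, even for surfaces.

\begin{mainthm}
Over $\CC$, the moduli space $M_4(2,3)$ is not Stein, and neither $M_4(2,3)$ nor $H_4(2,3)$ is affine.
\end{mainthm}

This settles the question for K3 surfaces, since their other two multidegrees, $(4)$ and $(2,2,2)$, have affine moduli spaces. Both theorems have a concrete meaning: for these multidegrees there is no algebraic rule assigning equations to each smooth complete intersection (see \eqref{cor:equations}).

We do not obtain a classification. The remaining unequal multidegrees with $q(\bd)=0$ stay open, and our arguments do not produce complete curves in $H_N(\bd)$ or in $M_N(\bd)$.

The first theorem is proved by degenerating to iterated covers. The degeneration of a hypersurface to a cyclic cover is due to Mori \cite{Mor}, and iterated covers appear as limits of hypersurfaces in \cite{CL}. The point added here is that, when the degree of an auxiliary variable is already one of the $d_i$, the covers occur in codimension at least two. The complete intersections around them are then parametrized by rectangular matrices of maximal rank. We measure how far these are from being affine by two arguments familiar from determinantal ideals, due to Hochster and to Bruns and Schw\"anzl \cite{BS}.

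The second theorem is proved by a Koecher-type argument at a well-chosen cusp of the period space. The behaviour of hyperplane arrangements at such cusps was analysed in general by Looijenga \cite{Loo}.

\subsection*{Structure of the paper}
In Section \ref{sec:moduli} we fix the notation, compare the Hilbert scheme with its quotient, and relate affineness to the choice of equations.

In Section \ref{sec:family} we build a family of weighted complete intersections and extract from it an affine morphism to the Hilbert scheme.

In Section \ref{sec:bounds} we deduce the first theorem (Theorem \ref{thm:main}).

Section \ref{sec:K3} is devoted to the second one (Theorem \ref{thm:K3}).

\section{Moduli of smooth complete intersections}\label{sec:moduli}
This section contains the formal part of the argument. We check that the Hilbert scheme is affine over the moduli space (Proposition \ref{prop:quotient}), and we explain what it means for either of them to be affine (Proposition \ref{prop:equations}). The base field $k$ is algebraically closed, of any characteristic.

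\subsection{The Hilbert scheme and its quotient}
\numpar Fix $N>c\geq 2$ and $\bd=(d_1,\dots,d_c)$ with $d_i\geq 2$ for all $i$. Put $n:=N-c\geq 1$, and for an integer $e$ put
\[ a(e):=\#\{i : d_i=e\}. \]
We write $H=H_N(\bd)$ for the open subscheme of the Hilbert scheme of $\PP^N$ which parametrizes smooth complete intersections of multidegree $\bd$. It is smooth.

The action of $\PGL_{N+1}$ on $H$ is proper \cite[Th\'eor\`eme 1.7]{Ben13}. Hence the stack $\Mcal:=[H/\PGL_{N+1}]$ has finite diagonal. By \cite{KM} it has a coarse moduli space $M=M_N(\bd)$. This is a separated algebraic space of finite type, it is the geometric quotient of $H$, and $\Mcal\to M$ is proper and quasi-finite.

\numpar\label{par:monotone} Let $Z$ be a separated algebraic space of finite type over $k$. Its \emph{cohomological dimension} $\cd(Z)$ is the largest $i$ such that $H^i(Z,\Fcal)\neq0$ for some quasi-coherent sheaf $\Fcal$. We denote by $\cov(Z)$ the smallest number of affine open subschemes covering $Z$, with the convention that $\cov(Z)=\infty$ if $Z$ is not a scheme.

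If $g:Z'\to Z$ is an affine morphism, then preimages of affine open subschemes are affine, and $H^i(Z',\Fcal)=H^i(Z,g_*\Fcal)$. Therefore
\[ \cov(Z')\leq\cov(Z),\qquad \cd(Z')\leq\cd(Z). \]

We also need an analytic version. Recall that a complex space is \emph{holomorphically convex} if every sequence without accumulation points admits a holomorphic function which is unbounded on it. Stein spaces have this property.

\begin{stmt}{Lemma}\label{lm:convex}
Let $k=\CC$ and let $g:Z'\to Z$ be an affine morphism of finite type. If $Z$ is Stein, then $Z'$ is holomorphically convex.
\end{stmt}
\begin{proof}
Let $(p_m)$ be a sequence in $Z'$ without accumulation points. If $(g(p_m))$ has no accumulation point, we pull back a function from $Z$. Otherwise we may assume that $g(p_m)$ converges to a point $z$.

Choose a coherent subsheaf $\Fcal\subset g_*\Ocal_{Z'}$ generating $g_*\Ocal_{Z'}$ as an algebra. By Cartan's Theorem A, finitely many global holomorphic sections of $\Fcal$ generate it on an analytic neighbourhood $V$ of $z$. They define holomorphic functions $u_1,\dots,u_r$ on $Z'$ such that $(g,u)$ is a closed embedding of $g^{-1}(V)$ in $V\times\CC^r$. One of the $u_i$ is then unbounded on $(p_m)$.
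\end{proof}

\begin{stmt}{Proposition}\label{prop:quotient}
The morphism $H\to M$ is affine. Moreover, $H$ is affine if and only if $M$ is.
\end{stmt}
\begin{proof}
A stack of finite type with finite diagonal receives a finite surjective morphism from a scheme \cite[Theorem 2.7]{EHKV}. Let $B\to\Mcal$ be such a morphism. Then $B\to M$ is proper and quasi-finite, hence finite. The scheme $H\times_{\Mcal}B$ is a $\PGL_{N+1}$-torsor over $B$, so it is affine over $M$. It is also finite and surjective over $H$. Chevalley's theorem, applied \'etale locally on $M$, shows that $H\to M$ is affine.

In particular $H$ is affine if $M$ is. For the converse we argue as in \cite[\S1.3]{Ben14}. If $H$ is affine, the reductive group $\PGL_{N+1}$ acts on it with closed orbits, and the geometric quotient is the spectrum of the ring of invariants.
\end{proof}

\subsection{Choosing equations}
\numpar Let $W_e$ be the space of forms of degree $e$ on $\PP^N$. Consider the product of Grassmannians $\prod_e\Gr(a(e),W_e)$, and let $E$ be its open subset formed by the tuples of subspaces which cut out a smooth subscheme of codimension $c$. There is a natural morphism $E\to H$. By a \emph{choice of equations} we mean a section of this morphism.

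\begin{stmt}{Proposition}\label{prop:equations}
A choice of equations exists if and only if $H$ is affine.
\end{stmt}
\begin{proof}
The complement of $E$ is the zero locus of the discriminant, which is a polynomial of positive degree in the coefficients of each equation \cite{Ben12a}. Each Grassmannian has Picard group $\ZZ$, so this divisor is ample and $E$ is affine. A section of $E\to H$ is a closed embedding, so its existence forces $H$ to be affine.

Conversely, let $\Ical_e\subset W_e\otimes\Ocal_H$ be the subbundle of forms vanishing on the universal family. The multiples of forms of lower degree in the ideal span a subbundle $\Ical'_e\subset\Ical_e$ of corank $a(e)$. If $H$ is affine, each $\Ical'_e$ has a complement in $\Ical_e$, and these complements define a section of $E\to H$.
\end{proof}

\section{Degenerations to iterated covers}\label{sec:family}
Here we construct a smooth family of weighted complete intersections over a neighbourhood of the origin in a space of matrices. Its fibres over the matrices of maximal rank belong to $H$ (Lemma \ref{lm:rank}). The main result of the section is that the resulting morphism to $H$ is affine (Proposition \ref{prop:affine}).

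\subsection{A family of weighted complete intersections}
\numpar The case $\bd=(2,4)$ shows the mechanism. Assume for this paragraph that $k$ has characteristic different from $2$. Take general quadrics $f_1,f_2$, a general quartic $f_0$, and a variable $y$ of weight $2$. For $t$ near the origin of $\Aff^2$, the equations
\[ y^2+f_0=0,\qquad f_1+t_1y=0,\qquad f_2+t_2y=0 \]
define a smooth variety. If $t\neq0$ we can eliminate $y$, and we get a complete intersection of type $(2,4)$ lying on the quadric $t_2f_1-t_1f_2=0$. This quadric has no limit as $t$ tends to $0$. So we have a morphism from a punctured smooth surface to $H$ which does not extend, and $H$ cannot be affine.

\numpar\label{par:chains} In general, a \emph{system of chains} for $\bd$ consists, for each $j=1,\dots,c$, of a sequence
\[ e_{j,0}=d_j,\quad e_{j,1},\quad\dots,\quad e_{j,l_j}\qquad(l_j\geq0) \]
of degrees occurring in $\bd$, each of which properly divides the previous one. Given such a system, we put
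\[ b(e):=\#\{(j,h): h\geq1,\ e_{j,h}=e\},\qquad s:=\sum_e b(e),\qquad q:=\sum_e a(e)b(e). \]
We have $q=\sum_j\sum_{h\geq1}a(e_{j,h})$. Thus the number $q(\bd)$ of the Introduction is the largest possible value of $q$. For the rest of this section we fix a system of chains.

\numpar\label{par:weighted} Let $P$ be the graded polynomial ring in variables $x_0,\dots,x_N$ of weight $1$ and variables $y_{j,h}$ of weight $e_{j,h}$, for $1\leq h\leq l_j$. Put $\PP:=\Proj P$. Each open subset $\{x_i\neq0\}$ of $\PP$ is an affine space of dimension $N+s$. Their union $\PP^\circ$ has a projection
\[ \pi:\PP^\circ\longrightarrow\PP^N, \]
which is an affine morphism.

Our equations are indexed by the pairs $\alpha=(j,h)$ with $0\leq h\leq l_j$, and the equation with index $\alpha$ has degree $e_\alpha=e_{j,h}$. So there are $c+s$ equations, of which $a(e)+b(e)$ have degree $e$. We denote by $P'_\alpha\subset P$ the space of forms of degree $e_\alpha$ which involve only variables of weight \emph{smaller} than $e_\alpha$.

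\begin{stmt}{Lemma}\label{lm:central}
There are forms $f_\alpha\in P'_\alpha$ whose common zero locus in $\PP$ is contained in $\PP^\circ$, and whose Jacobian matrix has rank $c+s$ at every point of this locus.
\end{stmt}
\begin{proof}
The first condition is open in $\prod_\alpha P'_\alpha$, because $\PP\setminus\PP^\circ$ is proper. It is satisfied if we take
\[ f_{j,h-1}=y_{j,h}^{\,e_{j,h-1}/e_{j,h}}\quad(1\leq h\leq l_j),\qquad f_{j,l_j}=0. \]
Hence it holds for a general tuple.

It remains to see that, on each chart $x_i=1$, a general tuple has Jacobian matrix of maximal rank along its zero locus. This condition is constructible, so it is enough to choose the forms one at a time, each general with respect to the previous ones. Number them $f_1,\dots,f_{c+s}$ by non-decreasing degree. Let $U_r$ be the affine space whose coordinates are the variables other than $x_i$ of weight smaller than $\deg f_r$.

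Suppose that $f_1,\dots,f_{r-1}$ have Jacobian matrix of rank $r-1$ along their zero locus. They only involve coordinates of $U_r$, so they define a smooth subscheme $V\subset U_r$ of some pure dimension $v$. After setting $x_i=1$, the space $P'_r$ contains the constants and all the coordinates of $U_r$. It therefore surjects onto $\Ocal_{V,p}/\mathfrak m_p^2$ for every closed point $p$ of $V$.

Consequently, the pairs $(p,f)\in V\times P'_r$ with $f|_V\in\mathfrak m_p^2$ form a set of dimension at most
\[ v+\dim P'_r-(v+1)<\dim P'_r. \]
For general $f_r$ there is no such point $p$, and the induction continues.
\end{proof}

\numpar\label{par:family} Fix forms $f_\alpha$ as in Lemma \ref{lm:central}. Let $T$ be the affine space with a coordinate $t_{\alpha,y}$ for each index $\alpha$ and each variable $y$ of weight $e_\alpha$. A point $t$ of $T$ is a collection of matrices $t_e$ of size $(a(e)+b(e))\times b(e)$. We denote by $T^\circ\subset T$ the open subset where each $t_e$ has rank $b(e)$.

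Consider the closed subscheme of $\PP\times T$ with equations
\[ F_\alpha:=f_\alpha+\sum_{\deg y=e_\alpha}t_{\alpha,y}\,y=0. \]
It is proper over $T$. Its points which lie outside $\PP^\circ\times T$, or at which the relative Jacobian matrix does not have maximal rank, form a closed subset. The image of this subset in $T$ does not contain $0$. We fix an affine open neighbourhood $T'$ of $0$ disjoint from the image, and we call $\Ycal\to T'$ the restricted family.

The morphism $\Ycal\to T'$ is proper and smooth of relative dimension $n$. The projection $\pi:\Ycal\to\PP^N\times T'$ is affine and proper, so it is finite.

For a point $t$ of $T'$ with values in a field $\kappa$, the fibre $Y_t$ is $\Proj R_t$, where
\[ R_t:=(P\otimes\kappa)/(F_\alpha). \]
This ring has dimension $n+1$, so it is a complete intersection and in particular Cohen--Macaulay. Finally, we put
\[ S:=T'\cap T^\circ. \]

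\begin{stmt}{Lemma}\label{lm:rank}
A point $t$ of $T'$ belongs to $S$ if and only if the algebra $R_t$ is generated by $x_0,\dots,x_N$. In that case $\pi$ embeds $Y_t$ in $\PP^N$ as a smooth complete intersection of multidegree $\bd$.
\end{stmt}
\begin{proof}
Let $\mathfrak m$ be the irrelevant ideal of $R_t$. No $f_\alpha$ has a term which is a single variable, by the definition of $P'_\alpha$. Hence for $e\geq2$ the part of degree $e$ of $\mathfrak m/\mathfrak m^2$ is the quotient of $\kappa^{b(e)}$ by the rows of $t_e$. The first assertion follows from the graded Nakayama lemma.

Suppose that $t\in S$. For each $e$, select $b(e)$ equations of degree $e$ corresponding to an invertible minor of $t_e$. After an invertible linear change, these equations express each variable of weight $e$ as a polynomial in variables of smaller weight. Substituting in order of increasing weight, we see that the quotient of $P\otimes\kappa$ by the $s$ selected equations is $\kappa[x_0,\dots,x_N]$. There remain $a(e)$ equations of each degree $e$, that is, $c$ forms of degrees $d_1,\dots,d_c$. They define $Y_t$, which is smooth of dimension $N-c$.
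\end{proof}

\subsection{The morphism to the Hilbert scheme}
\numpar Over $S$, the finite morphism $\pi$ is a closed embedding on every fibre, hence a closed embedding by Nakayama's lemma. The family $\Ycal|_S\subset\PP^N\times S$ therefore defines a morphism
\[ \varphi:S\longrightarrow H. \]

\begin{stmt}{Proposition}\label{prop:affine}
The graph of $\varphi$ is closed in $T'\times H$. In particular, $\varphi$ is an affine morphism.
\end{stmt}
\begin{proof}
The graph is closed in $S\times H$. So it is enough to prove the following: if $A$ is a discrete valuation ring and a morphism $\Spec A\to T'\times H$ sends the generic point into the graph, then the image $t\in T'$ of the closed point lies in $S$.

Such a morphism gives two smooth families over $A$: the pullback $\Ycal_A$ of $\Ycal$, and a family of complete intersections $\Xcal_A\subset\PP^N_A$. The finite morphism $\pi:\Ycal_A\to\PP^N_A$ identifies their generic fibres. As $\Ycal_A$ is flat over $A$, it factors through a finite birational morphism $\Ycal_A\to\Xcal_A$. The scheme $\Xcal_A$ is regular, hence normal, so this morphism is an isomorphism.

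Thus $\pi$ embeds $Y_t$ in $\PP^N$ as a complete intersection of positive dimension. It follows that the composition
\[ \kappa[x_0,\dots,x_N]_m\longrightarrow(R_t)_m\longrightarrow H^0(Y_t,\pi^*\Ocal(m)) \]
is surjective for all $m\geq0$, where $\kappa$ is the residue field of $A$. The second arrow is injective, because $R_t$ has positive depth. Hence the first arrow is surjective, and $t\in S$ by Lemma \ref{lm:rank}.

We conclude that $\varphi$ is a closed embedding followed by the projection $T'\times H\to H$, and $T'$ is affine.
\end{proof}

\section{Lower bounds in the presence of divisibility}\label{sec:bounds}
By Proposition \ref{prop:affine}, lower bounds for the invariants of $S$ are also lower bounds for those of $H$ and $M$. We establish the former in Lemmas \ref{lm:coherent} and \ref{lm:etale}, and we draw the conclusion in Theorem \ref{thm:main}. The notation is that of \eqref{par:chains} and \eqref{par:family}.

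\subsection{Matrices of maximal rank}
\numpar For the whole variety $T^\circ$, the next two lemmas are known facts about ideals of maximal minors; see \cite{BS}. We give proofs because we need them for $S$, the part of $T^\circ$ lying in a neighbourhood of the origin over which we have no control.

\begin{stmt}{Lemma}\label{lm:coherent}
If $k$ has characteristic zero, then $H^q(S,\Ocal_S)\neq0$.
\end{stmt}
\begin{proof}
Taking column spaces gives a morphism
\[ p:T^\circ\longrightarrow G:=\prod_e\Gr(b(e),a(e)+b(e)), \]
which is a torsor under $\prod_e\GL_{b(e)}$. The variety $G$ is smooth and projective of dimension $q$. Its canonical bundle is a product of powers of the determinants of the tautological bundles, so it is associated with a character of this group. As the group is linearly reductive, $\omega_G$ is a direct summand of $p_*\Ocal_{T^\circ}$. Hence $H^q(T^\circ,\Ocal)$ contains $H^q(G,\omega_G)\neq0$.

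Scalar multiplication on $T$ makes $H^q(T^\circ,\Ocal)$ a graded module over the polynomial ring $\Ocal(T)$. The annihilator of a non-zero homogeneous element is a proper homogeneous ideal, so it is contained in the ideal of the origin. Such an element remains non-zero in
\[ H^q(T^\circ,\Ocal)\otimes_{\Ocal(T)}\Ocal(T')=H^q(S,\Ocal_S). \qedhere \]
\end{proof}

\begin{stmt}{Lemma}\label{lm:etale}
In every characteristic, $\cov(S)\geq q+1$.
\end{stmt}
\begin{proof}
Put $m:=\dim T$. We use \'etale cohomology with coefficients in $\ZZ/\ell$, for a prime $\ell$ invertible in $k$.

Choosing the columns one after the other exhibits the variety of $(a+b)\times b$ matrices of rank $b$ as a tower of Zariski locally trivial fibrations. The fibres are $\Aff^{a+b}\setminus\Aff^i$, for $0\leq i<b$. The highest non-zero cohomology group of such a fibre is $\ZZ/\ell$, in degree $2(a+b-i)-1$, and the higher direct images are constant sheaves. By the Leray spectral sequence, the highest non-zero cohomology group of $T^\circ$ sits in degree
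\[ \sum_e\big(2a(e)b(e)+b(e)^2\big)=m+q. \]

Let $\iota:T^\circ\to T$ be the inclusion. The complex $R\iota_*(\ZZ/\ell)$ is equivariant for scalar multiplication. For such a complex on a vector space, the global cohomology is isomorphic to the stalk at the origin (the contraction lemma, see \cite{Spr}). Hence
\[ (R^{m+q}\iota_*\ZZ/\ell)_0\neq0. \]
This stalk can be computed after restricting to $T'$.

Now suppose that $S$ is covered by affine open subsets $V_1,\dots,V_r$. Each intersection $V_I$ of some of them is affine, and so is its inclusion $\iota_I$ in $T'$. By Artin's vanishing theorem \cite[Expos\'e XIV, Th\'eor\`eme 3.1]{SGA4}, we have $R^i\iota_{I*}\ZZ/\ell=0$ for $i>m$. The Mayer--Vietoris spectral sequence then shows that $R^i\iota_*\ZZ/\ell$ vanishes on $T'$ for $i>m+r-1$. Therefore $q\leq r-1$.
\end{proof}

\subsection{The main theorem}
We can now put the pieces together.

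\begin{stmt}{Theorem}\label{thm:main}
Let $Z$ be either $H_N(\bd)$ or $M_N(\bd)$.
\begin{enumerate}
\item We have $\cov(Z)\geq q(\bd)+1$.
\item If $k$ has characteristic zero, then $H^{q(\bd)}(Z,\Fcal)\neq0$ for some quasi-coherent sheaf $\Fcal$. In particular $\cd(Z)\geq q(\bd)$.
\item If some degree properly divides another, then $Z$ is not affine. If moreover $k=\CC$, then $Z$ is not Stein.
\end{enumerate}
\end{stmt}
\begin{proof}
By Propositions \ref{prop:affine} and \ref{prop:quotient}, every system of chains gives an affine morphism $S\to Z$. Take a system with $q=q(\bd)$. Then (1) and (2) follow from \eqref{par:monotone} and from Lemmas \ref{lm:etale} and \ref{lm:coherent}.

For (3), suppose that $d_i$ properly divides $d_j$. Take the system whose only non-trivial chain is $(d_j,d_i)$. Then $T$ has dimension $a(d_i)+1\geq2$ and $S=T'\setminus\{0\}$. This scheme is not affine, so $Z$ is not affine. Over $\CC$, it is not holomorphically convex by Hartogs' theorem, so $Z$ is not Stein by Lemma \ref{lm:convex}.
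\end{proof}

\section{K3 surfaces of degree six}\label{sec:K3}
In this section $k=\CC$. We first give a criterion for an open subset of an orthogonal modular variety not to be Stein (Proposition \ref{prop:cusp}). We then find a cusp in degree six which satisfies it (Lemma \ref{lm:lattice}), and we deduce Theorem \ref{thm:K3}.

\subsection{Holomorphic functions near a cusp}
\numpar\label{par:domain} Let $K$ be an even positive definite lattice, with form $(\,,)$, and let
\[ \Lambda=U\oplus U\oplus K(-1). \]
We write the form of $\Lambda$ with a dot. Let $e,f$ and $e',f'$ be standard isotropic bases of the two hyperbolic planes, so that $e\cdot f=e'\cdot f'=1$. Put
\[ D:=\{[\omega]\in\PP(\Lambda\otimes\CC):\ \omega\cdot\omega=0,\ \omega\cdot\bar\omega>0\}, \]
and let $\Gamma$ be the group of isometries of $\Lambda$ acting trivially on $\Lambda^\vee/\Lambda$.

Let $\Rcal\subset\Lambda^\vee$ be a $\Gamma$-invariant set of vectors $\delta$ with $-2\leq\delta\cdot\delta<0$. The hyperplanes $\delta^\perp$ form a locally finite family in $D$. We denote by $D_\Rcal$ the complement of their union.

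\begin{stmt}{Proposition}\label{prop:cusp}
Suppose that there is a non-zero vector $v\in K$ such that every $\delta\in\Rcal$ which is orthogonal to $f$ and $f'$ is also orthogonal to $v$. Then no open subset of $\Gamma\backslash D$ containing $\Gamma\backslash D_\Rcal$ is Stein.
\end{stmt}
\begin{proof}
Put $\nu:=(v,v)$. There are finitely many non-zero $u\in K^\vee$ with $(u,u)\leq2$ and $(u,v)=0$. Choose $z_0\in K\otimes\RR$, orthogonal to $v$, such that $(z_0,u)\notin\ZZ$ for all of them.

For $(\zeta,w)\in\CC^2$, put $z:=z_0+\zeta v$ and
\[ \omega(\zeta,w):=e+ie'+\Big(\tfrac12(z,z)-iw\Big)f+wf'+z,\qquad \rho:=\Imag w-\tfrac{\nu}{2}(\Imag\zeta)^2. \]
A direct computation gives
\[ \omega\cdot\omega=0,\qquad\omega\cdot\bar\omega=4\rho,\qquad\omega\cdot f=1,\qquad\omega\cdot f'=i. \]

\emph{Step 1: $[\omega(\zeta,w)]$ lies in $D_\Rcal$ when $\rho>1$.}
Let $\Pi$ be the positive plane spanned by $\Real\omega$ and $\Imag\omega$. The component of $f$ in $\Pi$ has square $1/(2\rho)$. As $f$ is isotropic, its component in the negative definite space $\Pi^\perp$ has square $-1/(2\rho)$. The same holds for $f'$.

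Suppose that $\delta\in\Rcal$ is orthogonal to $\omega$. By the Cauchy--Schwarz inequality in $\Pi^\perp$, the squares of the integers $\delta\cdot f$ and $\delta\cdot f'$ are at most $1/\rho<1$. Both integers therefore vanish, and
\[ \delta=mf+m'f'+u,\qquad m,m'\in\ZZ,\quad u\in K^\vee,\quad 0<(u,u)\leq2. \]
By hypothesis $(u,v)=0$. Hence $\delta\cdot\omega=m+im'-(z_0,u)$, which is non-zero by the choice of $z_0$. This is a contradiction.

\emph{Step 2: every holomorphic function on $\Gamma\backslash D_\Rcal$ is bounded on the points $[\omega(0,it)]$ with $t\geq2$.}
If $g\in\Lambda$ is isotropic and $h\in\Lambda$ is orthogonal to $g$, the Eichler transformation
\[ x\longmapsto x+(x\cdot g)h-(x\cdot h)g-\tfrac12(h\cdot h)(x\cdot g)g \]
belongs to $\Gamma$. For $(g,h)$ equal to $(f,f')$, $(f,v)$ and $(f',v)$, it sends $\omega(\zeta,w)$ respectively to
\[ \omega(\zeta,w+1),\qquad\omega(\zeta+1,w),\qquad\omega\big(\zeta+i,\ w+\nu\zeta+\tfrac{i\nu}{2}\big). \]

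Let $\Phi(\zeta,w)$ be the pullback of a holomorphic function on $\Gamma\backslash D_\Rcal$ to the domain $\{\rho>1\}$. By the first invariance, it has a Fourier expansion
\[ \Phi(\zeta,w)=\sum_{m\in\ZZ}\theta_m(\zeta)\exp(2\pi imw) \]
with entire coefficients $\theta_m$. The other two invariances give
\[ \theta_m(\zeta+1)=\theta_m(\zeta),\qquad\theta_m(\zeta+i)=\exp\big(-2\pi im(\nu\zeta+\tfrac{i\nu}{2})\big)\,\theta_m(\zeta). \]
Thus $|\theta_m(\zeta)|\exp(-\pi m\nu(\Imag\zeta)^2)$ is doubly periodic, hence bounded. For $m<0$ it follows that $\theta_m$ is bounded and tends to zero as $|\Imag\zeta|\to\infty$, so $\theta_m=0$ by Liouville's theorem. Therefore $\Phi(0,w)$ is a power series in $\exp(2\pi iw)$, convergent for $\Imag w>1$, and it is bounded for $\Imag w\geq2$.

\emph{Step 3: conclusion.}
A point of $D$ defines a Euclidean form on $\Lambda\otimes\RR$, obtained by changing the sign of the form of $\Lambda$ on $\Pi^\perp$. Its minimum on $\Lambda\setminus\{0\}$ is a positive continuous function on $\Gamma\backslash D$. At $[\omega(0,it)]$, the vector $f$ has Euclidean square $1/t$. So the points $[\omega(0,it)]$, for $t=2,3,\dots$, have no accumulation point in $\Gamma\backslash D$. By Step 2, an open subset containing $\Gamma\backslash D_\Rcal$ is not holomorphically convex.
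\end{proof}

\subsection{Intersections of a quadric and a cubic}
\numpar Let $\Lambda_6:=U^{2}\oplus E_8(-1)^{2}\oplus\langle-6\rangle$. This is the orthogonal complement of a class of square $6$ in the K3 lattice. To find a suitable cusp we use a Niemeier lattice, following the method of Scattone \cite{Sca}.

\begin{stmt}{Lemma}\label{lm:lattice}
There is an even positive definite lattice $K$ of rank $17$ with the following properties:
\begin{enumerate}
\item $\Lambda_6\simeq U\oplus U\oplus K(-1)$;
\item the vectors of square $2$ in $K$ span a sublattice of rank $16$;
\item $K^\vee$ has no vector of square $1/6$ or $2/3$.
\end{enumerate}
\end{stmt}
\begin{proof}
Let $L$ be the even unimodular positive definite lattice of rank $24$ whose vectors of square $2$ form the root system $A_{11}\oplus D_7\oplus E_6$ \cite[Chapter 16]{CS}. Let $Q\simeq E_6\oplus A_1$ be the sublattice spanned by the summand $E_6$ and by one root of $A_{11}$. Its determinant is $6$, which is squarefree, so $Q$ is primitive. We take $K:=Q^\perp$.

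The discriminant form of $K$ is the opposite of that of $Q$. The same is true for $\langle6\rangle$, which is the orthogonal complement of $E_6\oplus A_1$ in $E_8$. So the two lattices in (1) have the same signature and the same discriminant form. An even indefinite lattice whose rank exceeds the minimal number of generators of its discriminant group by at least two is determined by these invariants \cite[Corollary 1.13.3]{Nik}. This proves (1).

The roots of $L$ orthogonal to $Q$ form the system $A_9\oplus D_7$, which gives (2).

For (3), note that the six cosets of $Q$ in $Q^\vee$ have minimal squares
\[ 0,\quad\tfrac12,\quad\tfrac43,\quad\tfrac43,\quad\tfrac{11}6,\quad\tfrac{11}6. \]
The vectors in the last four cosets have a non-zero component in $E_6^\vee$. Suppose that $u\in K^\vee$ has square $1/6$ or $2/3$. As $L$ is unimodular, the vectors $r\in Q^\vee$ with $u+r\in L$ form a coset of $Q$. As $L$ is even, they satisfy $(r,r)\equiv-(u,u)$ modulo $2$. The coset is thus one of the last four, and a vector $r$ of minimal square in it has $(r,r)=2-(u,u)$.

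Then $u+r$ is a root of $L$ which is not orthogonal to $E_6$. It must belong to $E_6$, and this forces $u=0$, a contradiction.
\end{proof}

\begin{stmt}{Theorem}\label{thm:K3}
Over $\CC$, the space $M_4(2,3)$ is not Stein. Neither $M_4(2,3)$ nor $H_4(2,3)$ is affine.
\end{stmt}
\begin{proof}
We use the notation of \eqref{par:domain}, with $K$ as in Lemma \ref{lm:lattice}, so that $\Lambda=\Lambda_6$.

The stack of smooth complete intersections of type $(2,3)$ in $\PP^4$ is an open substack of the stack of polarized K3 surfaces of degree six \cite[\S3.2]{DL}. The period map identifies the coarse moduli space of smooth K3 surfaces with an ample class of square $6$ with an open subset of $\Gamma\backslash D$. This subset is the complement of the hyperplanes orthogonal to the vectors of square $-2$ in $\Lambda$ \cite[Chapter 6]{Huy}. Hence $M_4(2,3)$ is an open subset of $\Gamma\backslash D$.

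Let $h$ be an ample class of square $6$ on a K3 surface. By \cite{SD}, it embeds the surface in $\PP^4$ as the intersection of a quadric and a cubic, unless there is a divisor class $C$ with $C^2=0$ and $C\cdot h\in\{1,2\}$. In that case $C-\frac{C\cdot h}{6}h$ is a vector of $\Lambda^\vee$ of square $-1/6$ or $-2/3$, orthogonal to the period. So $M_4(2,3)$ contains $\Gamma\backslash D_\Rcal$, where
\[ \Rcal:=\{\delta\in\Lambda:\delta\cdot\delta=-2\}\cup\big\{\delta\in\Lambda^\vee:\delta\cdot\delta\in\{-\tfrac16,-\tfrac23\}\big\}. \]

Let $\delta\in\Rcal$ be orthogonal to $f$ and $f'$. Then $\delta=mf+m'f'+u$, with $u\in K^\vee$ and $(u,u)=-\delta\cdot\delta$. By Lemma \ref{lm:lattice}(3), $\delta$ is of the first kind, so $u$ is a vector of square $2$ in $K$. By Lemma \ref{lm:lattice}(2), some non-zero $v\in K$ is orthogonal to all such vectors.

Proposition \ref{prop:cusp} now shows that $M_4(2,3)$ is not Stein, hence not affine. By Proposition \ref{prop:quotient}, $H_4(2,3)$ is not affine either.
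\end{proof}

Combining Theorems \ref{thm:main} and \ref{thm:K3} with Proposition \ref{prop:equations}, we obtain the following.

\begin{stmt}{Corollary}\label{cor:equations}
Suppose that some degree in $\bd$ properly divides another, or that $k=\CC$, $N=4$ and $\bd=(2,3)$. Then the smooth complete intersections of multidegree $\bd$ in $\PP^N$ admit no choice of equations.
\end{stmt}

\end{document}
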